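\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{wolffideal}{Wolff's ideal theorem}
\newtheorem*{treilcounterexample}{Treil's counterexample}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Failure of Wolff's theorem for slice regular functions]
{A short proof that Wolff's ideal theorem fails for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Yang and Yuan showed that there are bounded slice regular functions
$f,f_1,f_2$ on the quaternionic unit ball such that
$|f|^2\le|f_1|^2+|f_2|^2$, although no slice power of $f$ lies in the
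right ideal generated by $f_1$ and $f_2$. We give a short proof, in which
$f$ is the polynomial $q^2-2qi-1$ and the only analytic step is one
division by a Blaschke product. No matrices, interpolating sequences or
derivative estimates are needed. We also shorten the derivations of their
other two theorems, on intrinsic squares and on Dini conditions, from the
scalar results of Treil.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $H^\infty(\D)$ be the algebra of bounded holomorphic functions on the
unit disk $\D\subset\C$. Every element of the ideal generated by
$u_1,\ldots,u_n\in H^\infty(\D)$ is dominated by a constant multiple of
$\sum_\ell|u_\ell|$. For the function $1$, the converse is Carleson's
corona theorem \cite{C}. Rao \cite{Rao} showed that the converse is false
in general. In the usual form of his example, $B_1$ and $B_2$ are Blaschke
products without common zeros and $\inf_\D(|B_1|+|B_2|)=0$. Then
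$|B_1B_2|\le|B_1|^2+|B_2|^2$, and dividing out Blaschke products shows that
$B_1B_2$ is not in the ideal generated by $B_1^2$ and $B_2^2$. Wolff found
that membership is restored by passing to a power; see
\cite[Chapter~VIII]{G}.

\begin{wolffideal}
If $u_0,u_1,\ldots,u_n\in H^\infty(\D)$ and
$|u_0|\le\sum_{\ell=1}^n|u_\ell|$ on $\D$, then
$u_0^3\in\sum_{\ell=1}^nu_\ell H^\infty(\D)$.
\end{wolffideal}

The corresponding question for the square was settled in \cite{Tr}.

\begin{treilcounterexample}
Some $u_0,u_1,u_2\in H^\infty(\D)$ satisfy $|u_0|\le|u_1|+|u_2|$ on $\D$
and $u_0^2\notin u_1H^\infty(\D)+u_2H^\infty(\D)$.
\end{treilcounterexample}

The same questions make sense for the slice regular functions of Gentili
and Struppa \cite{GS}. Let $\B$ be the open unit ball of the quaternions
$\mathbb H$, and let $H^\infty(\B)$ be the algebra of bounded slice regular
functions on $\B$ under the slice product $\ast$. We write
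\[
 \cI(f_1,\ldots,f_n)=f_1\ast H^\infty(\B)+\cdots+f_n\ast H^\infty(\B)
\]
for a finitely generated right ideal, and $f^{\ast N}$ for the $N$th slice
power of $f$. The corona theorem holds in this algebra, by work of Colombo,
Pozzi, Sabadini and Wick \cite{CPSW}; proofs by complex matrix methods are
given in \cite{CPSWmatrix,Lin}. In contrast, Xu, Yang and Yuan
\cite[Theorem~1.1]{XYY} proved that Wolff's theorem fails in
$H^\infty(\B)$ for all exponents at once. Our main purpose is a simpler
proof of their theorem. It shows in addition that the dominated function
can be a quadratic polynomial.

\begin{thm}\label{t1}
Let $f(q)=q^2-2qi-1$. There are $f_1,f_2\in H^\infty(\B)$ such that
\[
 |f(q)|^2\le|f_1(q)|^2+|f_2(q)|^2,\qquad q\in\B,
\]
and $f^{\ast N}\notin\cI(f_1,f_2)$ for every integer $N\ge1$.
\end{thm}

The example in \cite{XYY} has generators $B_1^2,B_2^2$ and dominated
function $\frac12(B_1^2+B_1B_2j)$, where $B_1,B_2$ are Blaschke products
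with closely paired zeros. Its verification uses a $2\times2$ matrix
representation, three estimates for these products, the derivative of a
matrix power, and the Schwarz--Pick lemma. We borrow from \cite{XYY} the
idea of placing Rao's product in the $j$-component, and we make three
changes. First, $B_1$ is replaced by $q-i$, whose values are explicit.
(Pairing such a factor with an inner function is a familiar device in
$H^\infty(\D)$.) Second, $B_2$ is given real coefficients, so that it is
central and can be divided out as in Rao's argument. Third, the mixed term
is moved into a generator, so that the powers of $f$ require no
computation.

Functions with real power series coefficients are called \emph{intrinsic},
and the bounded ones form a subalgebra $H^\infty_+(\B)$. The next statement
is \cite[Theorem~1.2]{XYY}.

\begin{thm}\label{t2}
There are $a,a_1,a_2\in H^\infty_+(\B)$ with $|a|\le|a_1|+|a_2|\le1$ on
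$\B$ and $a^{\ast2}\notin\cI(a_1,a_2)$.
\end{thm}

In \cite{XYY}, Treil's construction is carried out afresh near a boundary
point, starting from his quantitative corona estimate, and the resulting
functions are multiplied by their reflections. We keep the reflection step.
The localization is obtained by composing Treil's counterexample with one
explicit self-map of the disk.

Finally, we reprove the sufficient conditions of
\cite[Theorem~1.4]{XYY}. A function \emph{preserves the slice}
$\C_I=\mathbb R+I\mathbb R$, where $I^2=-1$, if it maps $\B\cap\C_I$ into
$\C_I$.

\begin{thm}\label{t3}
Let $f,f_1,\ldots,f_n\in H^\infty(\B)$ and $S=\sum_{\ell=1}^n|f_\ell|$.
Let $\omega:[0,1]\to[0,\infty)$ be nondecreasing, with $\omega(0)=0$ and
$\int_0^1\omega(t)t^{-1}\,dt<\infty$. Assume that, for some $C>0$ and
$t_0\in(0,1]$,
\begin{equation}\label{egauge}
 |f(q)|\le CS(q)^r\omega(S(q))\qquad\text{whenever }S(q)\le t_0.
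\end{equation}
Then $f=\sum_\ell f_\ell\ast g_\ell$ for some $g_\ell\in H^\infty(\B)$ in
each of the following cases:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $r=4$;
\item $r=2$, and one slice is preserved by all of $f_1,\ldots,f_n$.
\end{enumerate}
When $f,f_1,\ldots,f_n$ are intrinsic, the $g_\ell$ may be taken intrinsic.
\end{thm}

Here the strategy is that of \cite{XYY}, namely a reduction to Treil's
ideal theorem \cite{Tr07}, and case~(ii) is handled as in that paper. We
deduce (i) from (ii) by writing down intrinsic elements of the ideal. This
takes the place of the singular values, adjugates and matrix
symmetrization used there.

Section~\ref{s2} recalls elementary facts about quaternionic power series.
Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s3}, and
Theorem~\ref{t3} in Section~\ref{s4}. The proof of Theorem~\ref{t1} depends
only on Subsection~\ref{s21}; Treil's results enter only in the other two
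theorems.

\section{Preliminaries}\label{s2}

The material of this section is standard; a general reference is
\cite{GSS}.

\subsection{Slice regular functions}\label{s21}

Put $\mathbb S=\{I\in\mathbb H:I^2=-1\}$ and $\D_I=\B\cap\C_I$, and
identify $\D$ with $\D_i$. The slice regular functions on $\B$ are the sums
of the power series $\sum_{\nu\ge0}q^\nu a_\nu$, $a_\nu\in\mathbb H$, that
converge on $\B$. The slice product multiplies such series as if the
variable were central:
\[
 \Big(\sum_\mu q^\mu a_\mu\Big)\ast\Big(\sum_\nu q^\nu b_\nu\Big)
 =\sum_{\mu,\nu}q^{\mu+\nu}a_\mu b_\nu .
\]
In particular, $(g\ast c)(q)=g(q)c$ for a constant $c$. A function $g$
preserves $\C_I$ exactly when its coefficients lie in $\C_I$. They then
commute with the points of $\D_I$, so for every slice regular $h$,
\begin{equation}\label{eslice}
 (g\ast h)(z)=g(z)h(z),\qquad z\in\D_I.
\end{equation}
If $g$ is intrinsic, then $g\ast h=h\ast g=gh$ on all of $\B$.

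Fix real $x,y$ with $x^2+y^2<1$. Expanding the powers of $x+Ky$ gives
\begin{equation}\label{eaffine}
 g(x+Ky)=\alpha+K\beta,\qquad K\in\mathbb S,
\end{equation}
for any slice regular $g$, where $\alpha,\beta\in\mathbb H$ do not depend
on $K$. Taking $K=\pm I$ shows that $|\alpha|,|\beta|\le\sup_{\D_I}|g|$.
Thus $g$ is bounded as soon as it is bounded on one slice. Choose
$J\in\mathbb S$ orthogonal to $I$ and split the coefficients according to
$\mathbb H=\C_I\oplus\C_IJ$. It follows that restriction to $\D_I$ is a
bijection
\begin{equation}\label{esplit}
 H^\infty(\B)\longrightarrow\{U+VJ:U,V\in H^\infty(\D_I)\},
\end{equation}
where $H^\infty(\D_I)$ consists of the bounded holomorphic functions
$\D_I\to\C_I$.

\subsection{Intrinsic components}\label{s22}

Let $\Sigma=x+y\mathbb S$ be the sphere in \eqref{eaffine}; it is a single
point if $y=0$. For intrinsic $g$ the numbers $\alpha,\beta$ are real, so
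$|g|$ is constant on $\Sigma$. For general $g$, expanding the coefficients
in the basis $E=\{1,i,j,ij\}$ gives
\[
 g=\sum_{e\in E}g^{[e]}e
\]
with unique intrinsic \emph{components} $g^{[e]}$; see \cite{AdF} for this
decomposition and its history. The regular conjugate of $g$ is
$g^c=\sum_eg^{[e]}\bar e$. Applying \eqref{eaffine} to $g$ and to its
components, we find, for all $q\in\Sigma$,
\begin{equation}\label{enorm}
 \|g\|_\Sigma^2:=|\alpha|^2+|\beta|^2
 =\sum_{e\in E}|g^{[e]}(q)|^2=\frac{|g(q)|^2+|g(\bar q)|^2}{2}.
\end{equation}
Hence $\|g^c\|_\Sigma=\|g\|_\Sigma$, and the components and the conjugate
of a bounded function are bounded. Lastly, if $h=\sum_\nu q^\nu b_\nu$,
then $(g\ast h)(q)=\sum_\nu q^\nu g(q)b_\nu$. Therefore, for $q\in\Sigma$,
\begin{equation}\label{eproduct}
 (g\ast h)(q)=g(q)h(q'),
\end{equation}
where $q'=g(q)^{-1}qg(q)$ if $g(q)\ne0$, and $q'=q$ otherwise. The point
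$q'$ lies on $\Sigma$ and does not depend on $h$.

\section{Counterexamples}\label{s3}

\subsection{A polynomial with no slice power in the ideal}\label{s31}

We use F.~Riesz's division theorem \cite[Chapter~II, Section~2]{G}: if $B$
is a Blaschke product with simple zeros and $U\in H^\infty(\D)$ vanishes at
each of them, then $U/B\in H^\infty(\D)$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $r_k=1-2^{-k}$, and let
\[
 B(z)=\prod_{k=1}^\infty\frac{r_k^2+z^2}{1+r_k^2z^2}
\]
be the Blaschke product with simple zeros $\pm ir_k$. Its Taylor
coefficients are real, so it extends to a bounded intrinsic function on
$\B$. Put $p(q)=q-i$, so that $f=p\ast p$, and define
\[
 F=f+Bpj,\qquad f_1=3F,\qquad f_2=3B^2 .
\]

\smallskip
\noindent\emph{Step 1. Domination.}
Fix $q\in\B$ and write $u=q-i$. Then $f(q)=u^2+(iu-ui)$. The commutator is
twice the cross product of $i$ and $\operatorname{Im}u$. It is therefore
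orthogonal to $1$ and $u$, and hence to $u^2\in\mathbb R+\mathbb Ru$. This
gives $|p|^2\le|f|$ on $\B$, and so
\[
 |f|\le|F|+|B||p|\le|F|+\tfrac12|B|^2+\tfrac12|f| .
\]
Thus $|f|\le2|F|+|B|^2\le\max\{|f_1|,|f_2|\}$.

\smallskip
\noindent\emph{Step 2. Nonmembership.}
Suppose that $f^{\ast N}=F\ast g_1+B^2g_2$ with $N\ge1$ and
$g_1,g_2\in H^\infty(\B)$. In terms of $g=g_1-f^{\ast(N-1)}$, where
$f^{\ast0}=1$, this reads
\begin{equation}\label{erelation}
 f\ast g+B\,(p\ast j\ast g_1)+B^2g_2=0 .
\end{equation}
At a zero $z\in\D$ of $B$, \eqref{eslice} and \eqref{erelation} give
$(z-i)^2g(z)=0$, so $g(z)=0$. Riesz's theorem, applied to the two parts of
$g$ in \eqref{esplit}, yields $g=BG$ with $G\in H^\infty(\B)$. Substitute
$g=BG$ and $g_1=f^{\ast(N-1)}+BG$ into \eqref{erelation}, and cancel the
central factor $B$, whose zeros in $\D$ are isolated:
\[
 f\ast G+p\ast j\ast f^{\ast(N-1)}+B\,(p\ast j\ast G+g_2)=0 .
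\]
Since $j\ast(q-i)=(q+i)\ast j$, evaluation at $z=ir_k$ gives
\[
 (z-i)^2G(z)+(z-i)(z+i)^{2N-2}j=0 .
\]
Consequently,
\[
 |G(ir_k)|=\frac{(1+r_k)^{2N-2}}{1-r_k}\ge2^k,\qquad k\ge1,
\]
which is impossible because $G$ is bounded.
\end{proof}

\begin{rem}
The generators in \cite{XYY} both preserve $\C_i$. To obtain this feature
as well, exchange the roles of $f$ and $F$. From $|p|^2\le|f|$ we get
$|F|\le\max\{|2f|,|2B^2|\}$. Moreover,
\[
 F^{\ast N}=f\ast F^{\ast(N-1)}+B\,(p\ast j\ast F^{\ast(N-1)}),
\]
and $F^{\ast(N-1)}-f^{\ast(N-1)}\in BH^\infty(\B)$. If $F^{\ast N}$
belonged to $\cI(2f,2B^2)$, then \eqref{erelation} would hold with
$g_1=f^{\ast(N-1)}$ and some $g,g_2\in H^\infty(\B)$. Dividing $g$ by $B$
gives the same contradiction as before.
\end{rem}

\subsection{Intrinsic squares}\label{s32}

Near its zeros, a Blaschke product with very sparse zeros looks more and
more like a conformal automorphism of the disk. This is well known from
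Hoffman's theory of Gleason parts \cite{H}; see also
\cite[Chapter~X]{G}. The following lemma is an explicit instance, with an
extra factor that makes the function small on the lower half-disk.

\begin{lem}\label{lmap}
Let $0<\rho<1$. There are holomorphic maps $\phi,L_1,L_2,\ldots$ of $\D$
into itself such that $|\phi(z)|\le\rho$ for $\operatorname{Im}z\le0$ and,
for each $\zeta\in\D$,
\[
 \phi(L_k(\zeta))\to\zeta,\qquad
 \phi\big(\overline{L_k(\zeta)}\big)\to0\qquad(k\to\infty).
\]
\end{lem}

\begin{proof}
The map $\kappa(z)=(i+z)/(i-z)$ takes $\D$ conformally onto the right
half-plane. It satisfies $|\kappa(\bar z)|=1/|\kappa(z)|$, and
$|\kappa(z)|\le1$ for $\operatorname{Im}z\le0$. Define
\[
 \phi(z)=\frac{\rho w}{1+\rho w}\prod_{m=1}^\infty\frac{m!-w}{m!+w},
 \qquad w=\kappa(z).
\]
The product converges locally uniformly, and
$|\phi|<\min\{1,\rho|\kappa|\}$. This proves the bound on the lower
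half-disk. Put $n=2k+1$, $s=(1-\zeta)/(1+\zeta)$ and
$L_k(\zeta)=\kappa^{-1}(n!\,s)$. Then
$|\phi(\overline{L_k(\zeta)})|\le\rho/(n!\,|s|)\to0$.

At $w=n!\,s$, the factor with $m=n$ equals $\zeta$. A factor with $m<n$
differs from $-1$ by at most $2\,m!/(n!\,|s|)$, and the number of these
factors is even. A factor with $m>n$ differs from $1$ by at most
$2\,n!\,|s|/m!$. For fixed $\zeta$, the sum of all these errors is
$O(1/n)$. Since also $\rho w/(1+\rho w)\to1$, we get
$\phi(L_k(\zeta))\to\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $u_0,u_1,u_2$ from Treil's counterexample. None of them vanishes
identically: for instance, $u_2\equiv0$ would give $|u_0|\le|u_1|$, and
hence $u_0\in u_1H^\infty(\D)$. After composing with an automorphism of
$\D$ and multiplying by a common constant, we may assume that
$u_\ell(0)\ne0$ and $|u_\ell|\le\frac12$ for $\ell=0,1,2$. Choose $c>0$ and
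$\rho\in(0,1)$ so that all three functions have modulus at least $c$ on
$\{|z|\le\rho\}$. With $\phi$ from Lemma~\ref{lmap}, set
\[
 A_\ell(z)=u_\ell(\phi(z))\,\overline{u_\ell(\phi(\bar z))},
 \qquad \ell=0,1,2 .
\]
These functions are holomorphic and $A_\ell(\bar z)=\overline{A_\ell(z)}$,
so they extend to elements of $H^\infty_+(\B)$. For
$\operatorname{Im}z\ge0$, the second factor has modulus between $c$ and
$1$. Hence, on the upper half-disk,
\[
 c|A_0|\le c|u_0\circ\phi|\le c|u_1\circ\phi|+c|u_2\circ\phi|
 \le|A_1|+|A_2|\le1 .
\]
Intrinsic functions have constant modulus on each sphere $x+y\mathbb S$.
Thus $a=cA_0$, $a_1=A_1$ and $a_2=A_2$ satisfy the required inequalities on
$\B$.

If $a^{\ast2}\in\cI(a_1,a_2)$, then restricting to $\D$ and taking the
$\C$-valued part in \eqref{esplit} gives $A_0^2=A_1G_1+A_2G_2$ with
$G_1,G_2\in H^\infty(\D)$. Compose this identity with $L_k$. By
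Lemma~\ref{lmap}, $A_\ell\circ L_k\to\overline{u_\ell(0)}\,u_\ell$
pointwise. By Montel's theorem, $G_1\circ L_k$ and $G_2\circ L_k$ converge
along a common subsequence to functions in $H^\infty(\D)$. Since
$u_0(0)\ne0$, the limiting identity puts $u_0^2$ in
$u_1H^\infty(\D)+u_2H^\infty(\D)$, a contradiction.
\end{proof}

\section{Sufficient conditions}\label{s4}

In the setting of Theorem~\ref{t3}, replace $\omega$ by $C\omega$ on
$[0,t_0]$ and by a sufficiently large constant on $(t_0,\infty)$. The new
function is bounded and nondecreasing on $[0,\infty)$, and it still
satisfies the Dini condition. Since $f$ is bounded, \eqref{egauge} becomes
\begin{equation}\label{eglobal}
 |f|\le h(S)\quad\text{on }\B,\qquad\text{where }h(t)=t^r\omega(t).
\end{equation}

\subsection{Generators preserving a slice}

The scalar result that we need is the following.

\begin{thm}[Treil {\cite[Theorem~0.1]{Tr07}}]\label{ttreil}
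Let $\psi:[0,\infty)\to[0,\infty)$ be nonincreasing and integrable. Let
$u,u_1,\ldots,u_n\in H^\infty(\D)$, and assume that
$s=(\sum_\ell|u_\ell|^2)^{1/2}\le1$. If $|u|\le s^2\psi(\log s^{-2})$ on
$\D$, the right side being $0$ where $s=0$, then
$u\in\sum_\ell u_\ell H^\infty(\D)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(ii)}]
Let the generators preserve $\C_I$, and write $f=U+VJ$ on $\D_I$. By
\eqref{eglobal}, both $|U|$ and $|V|$ are at most $S^2\omega(S)$. Take
$L>\sup S$ and $u_\ell=f_\ell/L$, so that $s\le1$ and $S\le\sqrt n\,Ls$ on
$\D_I$. Theorem~\ref{ttreil}, with
$\psi(x)=nL^2\omega(\sqrt n\,Le^{-x/2})$, gives
$U=\sum_\ell f_\ell U_\ell$ and $V=\sum_\ell f_\ell V_\ell$ for some
$U_\ell,V_\ell\in H^\infty(\D_I)$. Let $g_\ell$ correspond to
$U_\ell+V_\ell J$ under \eqref{esplit}. By \eqref{eslice}, the identity
$f=\sum_\ell f_\ell\ast g_\ell$ holds on $\D_I$, and therefore on $\B$.
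\end{proof}

\subsection{General generators}

The intrinsic functions $d_{k\ell e}$ below play the part of the maximal
minors in \cite{XYY}, and Step~3 is a matrix-free form of the two-row
estimate in \cite[Section~4.2]{XYY}.

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(i)}]
\emph{Step 1. Intrinsic elements of the ideal.}
For $u,v\in\mathbb H$ and $e\in E$, the $e$-coordinate of $\bar uv$ is
$\operatorname{Re}(\bar e\bar uv)=\frac12(ue\bar v+v\bar e\bar u)$.
Applying this to the coefficients of $f_k$ and $f_\ell$ gives
\[
 d_{k\ell e}:=(f_k^c\ast f_\ell)^{[e]}
 =\tfrac12\big(f_k\ast e\ast f_\ell^c+f_\ell\ast\bar e\ast f_k^c\big)
 \in\cI(f_1,\ldots,f_n).
\]
Put $D=\sum_{k,\ell,e}|d_{k\ell e}|$. We shall show that
\begin{equation}\label{etarget}
 |f|\le80D^2\omega(2\sqrt D)\quad\text{on }\B.
\end{equation}
Since $\omega(2\sqrt t)$ satisfies the Dini condition, case~(ii) then
places $f$ in the right ideal generated by the $d_{k\ell e}$, and hence in
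$\cI(f_1,\ldots,f_n)$.

\smallskip
\noindent\emph{Step 2. A lower bound for $D$.}
Fix a sphere $\Sigma=x+y\mathbb S$ in $\B$, and set
\[
 m=\min_\Sigma S,\qquad b=\sum_{k=1}^n\|f_k\|_\Sigma .
\]
By \eqref{enorm}, $m\le\frac12(S(q)+S(\bar q))\le b$ for $q\in\Sigma$. Also
by \eqref{enorm}, for each $k$ there is a point $q\in\Sigma$ with
$|f_k^c(q)|\ge\|f_k\|_\Sigma$. At this point, \eqref{eproduct} gives
\[
 \sum_{\ell,e}|d_{k\ell e}(q)|\ge\sum_\ell|(f_k^c\ast f_\ell)(q)|
 =|f_k^c(q)|\,S(q')\ge m\|f_k\|_\Sigma .
\]
The sum on the left is constant on $\Sigma$. Adding over $k$, we obtain
$D\ge mb\ge m^2$ on $\Sigma$.

\smallskip
\noindent\emph{Step 3. An upper bound for $f$.}
Choose $K_0\in\mathbb S$ with $S(x+K_0y)=m$. Given $0<t\le1$, choose
$K_1\in\mathbb S$ with $|K_1-K_0|=t$. Formula \eqref{eaffine} for the
generators gives $S(x+K_1y)\le m+tb$. Write $f(x+Ky)=\alpha+K\beta$.
Subtracting the values at $K_0$ and $K_1$ and using \eqref{eglobal}, we get
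$t|\beta|\le2h(m+tb)$. Hence, on $\Sigma$,
\[
 |f|\le h(m)+2|\beta|\le\frac{5h(m+tb)}{t}.
\]
If $m=0$, letting $t\to0$ shows that $f=0$ on $\Sigma$. If $m>0$, the
choice $t=m/b$ gives $|f|\le80bm^3\omega(2m)$. In both cases
\eqref{etarget} follows from Step~2.
\end{proof}

It remains to justify the last assertion of Theorem~\ref{t3}. If
$f,f_1,\ldots,f_n$ are intrinsic and $f=\sum_\ell f_\ell\ast g_\ell$, then
comparing the components with $e=1$ gives
$f=\sum_\ell f_\ell\ast g_\ell^{[1]}$, and each $g_\ell^{[1]}$ belongs to
$H^\infty_+(\B)$.

\begin{thebibliography}{99}

\bibitem{AdF} A. Altavilla and C. de Fabritiis,
\emph{$\ast$-exponential of slice-regular functions},
Proc. Amer. Math. Soc. \textbf{147} (2019), 1173--1188; arXiv:1806.10446.

\bibitem{C} L. Carleson,
\emph{Interpolations by bounded analytic functions and the corona problem},
Ann. of Math. (2) \textbf{76} (1962), 547--559.

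\bibitem{CPSW} F. Colombo, E. Pozzi, I. Sabadini and B. D. Wick,
\emph{The corona problem for slice hyperholomorphic functions},
arXiv:2501.00543.

\bibitem{CPSWmatrix} F. Colombo, E. Pozzi, I. Sabadini and B. D. Wick,
\emph{The corona problem for slice holomorphic functions via the matrix
corona problem}, arXiv:2608.12258.

\bibitem{G} J. B. Garnett,
\emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{GSS} G. Gentili, C. Stoppato and D. C. Struppa,
\emph{Regular Functions of a Quaternionic Variable}, 2nd ed.,
Springer, Cham, 2022.

\bibitem{GS} G. Gentili and D. C. Struppa,
\emph{A new theory of regular functions of a quaternionic variable},
Adv. Math. \textbf{216} (2007), 279--301.

\bibitem{H} K. Hoffman,
\emph{Bounded analytic functions and Gleason parts},
Ann. of Math. (2) \textbf{86} (1967), 74--111.

\bibitem{Lin} Z. Lin, Y. Lu and C. Zu,
\emph{Corona theorem for the quaternionic Hardy space}, arXiv:2608.08420.

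\bibitem{Rao} K. V. R. Rao,
\emph{On a generalized corona problem},
J. Anal. Math. \textbf{18} (1967), 277--278.

\bibitem{Tr} S. Treil,
\emph{Estimates in the corona theorem and ideals of $H^\infty$: a problem
of T.~Wolff}, J. Anal. Math. \textbf{87} (2002), 481--495.

\bibitem{Tr07} S. Treil,
\emph{The problem of ideals of $H^\infty$: beyond the exponent $3/2$},
J. Funct. Anal. \textbf{253} (2007), 220--240; arXiv:math/0702806.

\bibitem{XYY} Z. Xu, W. Yang and C. Yuan,
\emph{Wolff-type ideal theorems for slice regular functions},
arXiv:2611.25817.

\end{thebibliography}

\end{document}
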